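\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Simpler Index with Construction in Compressed Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Design and analysis of algorithms}
\keywords{compressed index, string complexity, streaming construction, minimizers, recompression}

\newcommand\dd{\,..\,}
\newcommand\key{\mathsf{key}}
\newcommand\nm{\mathsf{name}}
\newcommand\str{\mathsf{str}}
\newcommand\per{\mathsf{per}}
\newcommand\sbeg{\mathsf{b}}
\newcommand\occ{\mathrm{occ}}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ be a string with length $n$, alphabet size $\sigma\le n^{O(1)}$, and string complexity $\delta$. Kosolobov proved that one pass over $s$, $O(\delta\log\frac n\delta)$ words of memory, and $O(n\log n)$ time w.h.p.\ suffice to build an index that lists the $\occ$ occurrences of a length-$m$ pattern in $O(m+(\occ+1)\log^\epsilon n)$ time. We give a short proof of this theorem. The pass only stores the text, using one greedy naming rule. The index is then built statically, and a search tries only one split of the pattern. As in the original result, there are no Karp--Rabin fingerprints, the space and search bounds hold in the worst case, and hash tables are the only source of randomness. The proof also removes the assumption $\delta\ge\Omega(\log\log n)$ and lowers both the size and the construction space to the optimal $O(\delta\log\frac{n}{\delta\alpha})$, where $\alpha=\log_\sigma n$.
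\end{abstract}

\section{Introduction}

A compressed index replaces a string $s\in[0\dd\sigma)^n$, with $2\le\sigma\le n^{O(1)}$, by a small data structure in which patterns can be located. Its size is commonly compared with the string complexity $\delta=\max_k d_k(s)/k$, where $d_k(s)$ counts the distinct length-$k$ substrings of $s$. The best possible size in terms of $n$, $\sigma$, and $\delta$ is $O(\delta\log\frac{n}{\delta\alpha})$ words, where $\alpha=\log_\sigma n$~\cite{KNP}. Kociumaka, Navarro, and Olivares~\cite{KNO} attained it with search time $O(m+(\occ+1)\log^\epsilon n)$, for a pattern of length $m$ with $\occ$ occurrences and any constant $\epsilon>0$.

Kosolobov~\cite{Kosolobov} showed that an index with this search time can be built in one pass, in $O(n\log n)$ time w.h.p., without ever exceeding $O(\delta\log\frac n\delta)$ words, provided $\delta\ge\Omega(\log\log n)$. We know of no other proof. The later dynamic index of Nishimoto and Tabei~\cite{NT} has slower searches, and its space is bounded only in expectation. The proof in~\cite{Kosolobov} maintains a locally consistent parsing online by deterministic coin tossing. This parsing is too large to store, so it is compressed again in the manner of LZ77, which calls for dynamic range reporting, dynamic range minima, and order maintenance. The search tries many splits of the pattern, which calls for z-fast tries, a new kind of fingerprints, and weighted ancestors.

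We prove the theorem with none of these components and with no lemma from~\cite{Kosolobov}. Our version, Theorem~\ref{thm:main}, holds for all $\delta$ and has the optimal space bound conjectured in~\cite{Kosolobov}. We do not address the other half of that conjecture, which concerns packed patterns.

\medskip

We use the word RAM with $\Theta(\log n)$-bit words and measure space in words. Inside bounds, $\log x$ stands for $\max\{1,\log_2x\}$, and ``w.h.p.'' means with probability $1-n^{-c}$ for any chosen constant $c$. Strings are indexed from $0$, and $u[i\dd j)$ is the \emph{fragment} $u[i]\cdots u[j-1]$. The shortest period of $u$ is $\per(u)$. By the periodicity lemma~\cite{FW}, a string of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$. Let $S=s\$\$\cdots$ be $s$ followed by infinitely many copies of a new letter. A pattern has the same occurrences in $S$ as in $s$, and $d_k(S)\le d_k(s)+k$.

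Two standard data structures serve as black boxes.
\begin{itemize}
\item A \emph{dictionary}~\cite{DKM} holds keys of $O(1)$ words in linear space. Lookups take $O(1)$ worst-case time and insertions take $O(1)$ amortized expected time. We count an insertion as one step until the end of Section~\ref{sec:construction}.
\item A \emph{range reporting structure} holds $M\le n^{O(1)}$ labelled points with $O(\log n)$-bit coordinates in $O(M/\epsilon)$ words. It is built within that space in $O(M\log n)$ time. It lists the points of a query rectangle one by one, spending $O(\log^{\epsilon/2}n)$ time on each point and on detecting the end. This is the structure of~\cite[Section~5]{BP}, after reducing coordinates to ranks with y-fast tries~\cite{Willard}; see also~\cite{CLP}.
\end{itemize}

\section{Main Ideas}

We separate two tasks that are intertwined in~\cite{Kosolobov}: storing the stream, and choosing the positions at which patterns will be split. Only the first has to be done online.

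To store the stream, we name substrings of length $\ell=2^k$ by doubling, as Karp, Miller, and Rosenberg do~\cite{KMR}. A table of all these substrings would have up to $\delta\ell$ entries. We keep instead a table of \emph{tiles}, which are strings of length $2\ell$, and name a substring by a tile and an offset. A tile is added only when no existing tile is recognized around the current position. When several are recognized, the \emph{oldest} is used. This is a minimizer rule~\cite{Roberts,SWA} whose order is the time of creation. Later tiles cannot overrule an earlier choice, so a repeated context never creates a tile, and the counting of leftmost occurrences from~\cite{KNP} gives $O(\delta)$ tiles per level.

After the pass we choose a few \emph{cuts} in each tile, so that equal contexts are cut alike. The method is Je\.z's recompression~\cite{Jez} in its restricted form~\cite{KRRW,KNP}. Kempa and Kociumaka~\cite{KK} derandomized it with a potential function. We do likewise, with a potential that is just a weighted count of the cuts in tiles.

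A pattern is sought in the tiles of comparable length. One split suffices, as in indexes based on anchors~\cite{ALP}, so ordinary tries are fast enough. To find the split, we recursively locate a prefix of the pattern on the previous level and read off a cut stored there. Periodic patterns are split by the familiar rule based on runs and their roots (see~\cite{CKPR}). The remaining occurrences are copies, which we trace as in~\cite{KU} through a block tree~\cite{BlockTrees}.

To our knowledge, the naming rule with its small-space implementation and the recursive choice of the split are new.

\section{Hierarchy of Tiles}
\label{sec:tiles}

The levels are $k=9,10,\ldots,K$, where $K=\max\{9,\lceil\log_2n\rceil+1\}$. Whenever a level $k$ is under discussion, we write $\ell=2^k$ and $\tau=\ell/512$. Level $k$ assigns a \emph{key} and a \emph{name}, each of $O(1)$ words, to the positions $p=0,1,\ldots,3(2^K-\ell)$, in this order.

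\textbf{Keys.} On level $9$, put $\key_9(p)=S[p\dd p+2\ell)$. On a level $k>9$, put
\[
\key_k(p)=\bigl(\nm_{k-1}(p+i\ell/4)\bigr)_{i=0,1,\ldots,6}.
\]
A name $\nm_k(p)$ will determine the string $S[p\dd p+\ell)$. Inductively, therefore, $\key_k(p)$ determines $S[p\dd p+2\ell)$.

\textbf{Tiles and names.} Some keys are declared to be \emph{tiles}; initially none is. The \emph{window} of $p$ is the sequence of keys at the non-negative positions in $(p-\ell\dd p]$. Position $p$ is processed by two rules.
\begin{enumerate}
\item If the window contains no tile, then $x=\key_k(p)$ becomes a tile. We set $\sbeg(x)=p$, $\str(x)=S[p\dd p+2\ell)$, and $\pi(x)=\min\{\per(\str(x)),\ell\}$.
\item Let $x$ be the earliest created tile in the window, and let $q$ be a position of the window with $\key_k(q)=x$. We set $\nm_k(p)=\bigl(x,\,(p-q)\bmod\pi(x)\bigr)$.
\end{enumerate}
In a name, a tile is represented by its \emph{rank} in the order of creation. For each tile we store the key, $\sbeg(x)$, and $\pi(x)$, but not $\str(x)$. By fragments of a tile we mean fragments of $\str(x)$.

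The choice of $q$ does not matter. Indeed, for a tile $x$,
\begin{equation}\label{eq:mod}
\key_k(q)=\key_k(q')=x\ \text{ and }\ 0<q'-q\le\ell\quad\text{imply}\quad \pi(x)\mid q'-q,
\end{equation}
by the periodicity lemma, because $q'-q$ is a period of $\str(x)$. It is also immediate that $\nm_k(p)=(x,o)$ implies
\begin{equation}\label{eq:name}
\sbeg(x)\le p,\qquad o<\ell,\qquad S[p\dd p+\ell)=\str(x)[o\dd o+\ell).
\end{equation}
So the name determines $S[p\dd p+\ell)$, as promised. A tile created at $p$ stays in the window up to position $p+\ell-1$. Hence the positions $\sbeg(x)$ on one level are at least $\ell$ apart.

\begin{lemma}[consistency of names]\label{lem:names}
If positions $p,p'\ge2\ell$ of level $k$ satisfy $S[p-2\ell\dd p+3\ell)=S[p'-2\ell\dd p'+3\ell)$, then they have equal windows and equal names.
\end{lemma}
\begin{proof}
Tiles created after step $p$ are younger than the tile chosen at $p$. Thus rule~2 makes the same choice if it is applied with the \emph{final} set of tiles, and equal windows give equal names. For $k=9$ the windows are clearly equal. For $k>9$ the window of $p$ consists of level-$(k-1)$ names at positions $r\in(p-\ell\dd p+3\ell/2]$. We have $r\ge\ell$, and $S[r-\ell\dd r+3\ell/2)$ lies inside $S[p-2\ell\dd p+3\ell)$. The claim follows by induction on $k$.
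\end{proof}

Let $N_k$ be the number of tiles on level $k$, and let $g=\sum_kN_k$. Every level has a tile, so $\log n=O(g)$.

\begin{theorem}\label{thm:size}
We have $N_k=O(n/2^k)$ and $g=O(\delta\log\frac{n}{\delta\alpha})$.
\end{theorem}
\begin{proof}
The first bound follows from the spacing of the positions $\sbeg(x)$. For the second, suppose that a tile is created at $p\ge3\ell$. Then $S[p-2\ell\dd p+3\ell)$ has no earlier occurrence. Otherwise, by Lemma~\ref{lem:names}, an earlier position had the same window, and that window has contained a tile ever since. Hence the $\ell$ fragments $S[j\dd j+8\ell)$ with $j\in(p-3\ell\dd p-2\ell]$ have no earlier occurrences either. These ranges of $j$ are disjoint for different tiles, so all these fragments are distinct strings. Therefore
\[
N_k\le3+d_{8\ell}(S)/\ell\le11+d_{8\ell}(s)/\ell
\qquad\text{and}\qquad
g=O\Bigl(\log n+\sum\nolimits_{2^j\le n}d_{2^j}(s)/2^j\Bigr).
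\]
The rest is the usual calculation~\cite{KNP,KNO}. Each term of the sum is at most $\delta$. If $\delta\le\sqrt n$, this suffices, as $\log\frac n{\delta\alpha}=\Omega(\log n)$. Let $\delta>\sqrt n$, so that $\log n=O(\delta)$. The terms with $2^j\le\alpha/2$ total $O(\delta)$ because there $d_{2^j}(s)\le\sqrt n$. The terms with $2^j\ge n/\delta$ total $O(\delta)$ because $d_{2^j}(s)\le n$. Only $O(\log\frac n{\delta\alpha})$ terms remain.
\end{proof}

\textbf{Reading tiles.} For $k>9$, the seven names in a tile $x$ refer to its seven \emph{children}, which need not be distinct. They describe fragments of $x$ of length $\ell/2$ that start $\ell/4$ apart. So every fragment of $x$ of length at most $\ell/4$ can be located inside one child in $O(1)$ time. The same overlap is used in block graphs~\cite{GGP}.

To extract a fragment of length $\lambda$, halve it repeatedly until the pieces have length at most $\ell/4$, move each piece to a child, and recurse. Unless the fragment is still whole, the pieces on level $j$ have length at least $2^j/8$. There are thus $O(1+\lambda/2^j)$ of them, and the extraction takes $O(\lambda+k)$ time and space.

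A \emph{head} on a level-$k$ tile caches $k$ letters on each side of its position and refills the cache when it leaves it. It occupies $O(k)$ words and makes any $O(\ell)$ unit moves, in either direction, in $O(\ell)$ time. We always read tiles through heads. The next two lemmas run classical algorithms in this way.

If $\pi=\per(u)\le|u|/2$, then the length-$\pi$ fragments of $u$ at offsets $0,\ldots,\pi-1$ are the distinct rotations of a primitive string. Call the lexicographically greatest of them the \emph{root} of $u$, and its offset the \emph{phase} of $u$.

\begin{lemma}[periods]\label{lem:period}
For a fragment $u$ of a level-$k$ tile, or an explicit string $u$ of length $O(\ell)$, one can test whether $\per(u)\le|u|/2$ and, if so, find the period and the phase, in $O(\ell)$ time and $O(k)$ words.
\end{lemma}
\begin{proof}
The algorithm of Crochemore and Perrin~\cite{CP} finds the greatest suffix $v$ of $u$ and $\per(v)$ in $O(|u|)$ steps with $O(1)$ words. It reads only letters $u[i+h]$ and $u[j+h]$, where $i$ and $j$ never decrease and $h$ is incremented or reset. So two heads with $O(|u|)$ moves suffice. If $\per(u)\le|u|/2$, then $v$ starts at the phase. Moreover $\per(v)=\per(u)$, because the root, being a Lyndon word for the reversed alphabet order, has no border. It remains to check whether $\per(v)$ is at most $|u|/2$ and is a period of $u$.
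\end{proof}

\begin{lemma}[tries]\label{lem:trie}
Given $M$ fragments of level-$k$ tiles, or $M$ reversed fragments, one can number them in $O(M\ell)$ time and $O(M+k)$ words so that two numbers are equal iff the strings are. Afterwards, for any string $u$ of length $O(\ell)$, an $O(M)$-word structure returns in $O(\ell)$ time an interval that contains the number of a given string iff that string starts with $u$.
\end{lemma}
\begin{proof}
Use a Patricia trie~\cite{Morrison}. Each node stores its string depth and a reference to one string in its subtree, and a dictionary finds a child by its first letter. To search for $u$, descend by the branching letters alone, and then compare $u$ with the string referenced by the last node. This string has the longest common prefix with $u$ in the trie, so we learn where $u$ ends or branches off. Searching and inserting thus take $O(\ell)$ time. Number each string by the preorder number of its node.
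\end{proof}

\section{Cuts}
\label{sec:cuts}

We define sets of \emph{cuts} $C_9\supseteq C_{10}\supseteq\cdots\supseteq C_K$, where $C_9$ consists of all integers $a\ge0$. A cut $a$ lies just before the letter $S[a]$. The cuts divide $S$ into \emph{phrases}, the last of which may be infinite.

For $k>9$, the set $C_k$ is obtained from $C_{k-1}$ in $16$ \emph{rounds}. Call a string \emph{short} if its length is at most $\tau$. In each round, every short string gets a colour, $0$ or $1$; the colours are chosen below. Then we simultaneously delete every cut whose left and right phrases are both short and are either equal or coloured $0$ and $1$, respectively.

We say that a set of cuts has \emph{radius} $\rho$ if, for $a\ge\rho$, the string $S[a-\rho\dd a+\rho)$ determines whether $a$ is a cut.

\begin{lemma}[consistency of cuts]\label{lem:cuts}
The set $C_k$ has radius $32\tau$. Each of its phrases is a concatenation of at most two strings with periods at most $\tau$.
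\end{lemma}
\begin{proof}
Both claims hold for $k=9$. For $k>9$, the set $C_{k-1}$ has radius $16\tau$ by induction. The fate of a cut $a$ in a round depends only on the cuts in $[a-\tau\dd a+\tau]$ and the letters between them. So each round adds at most $\tau$ to the radius. In a group of phrases merged by a round, the colours never decrease, and neighbours of the same colour are equal. Hence the new phrase is a power of one short string followed by a power of another.
\end{proof}

Given a set of cuts with radius $\rho$, the \emph{list} of a level-$k$ tile $x$ consists of the offsets $a\in[\rho\dd2\ell-\rho]$ such that $\sbeg(x)+a$ is a cut. Let $L^-(x)$ be the list for $C_{k-1}$ with $\rho=16\tau$, and $L(x)$ the list for $C_k$ with $\rho=32\tau$. On level $9$, put $L^-(x)=[0\dd2\ell]$.

For $k>9$, the list $L^-(x)$ is inherited from the children. The context that decides an offset has length $32\tau\le\ell/4$, so it lies inside a child $y$, and the list $L(y)$ gives the answer. In particular,
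\begin{equation}\label{eq:inherit}
|L^-(x)|\le\sum\nolimits_{y:\,x\to y}|L(y)|,
\end{equation}
where $x\to y$ ranges over links from parents to children, counted with multiplicity.

\begin{lemma}[sparsity]\label{lem:sparse}
Let $M_k$ be the total length of the lists $L^-(x)$ on level $k$. The colours can be chosen so that $M_k=O(n/2^k)$ and $\sum_kM_k=O(g)$. Given the tiles, all lists can be computed in $O(n\log n)$ time and $O(g)$ words.
\end{lemma}
\begin{proof}
A tile with many parents passes its cuts to all of them, so we weight the tiles from the top down:
\[
w(y)=1+\Bigl\lfloor\tfrac1{14}\sum\nolimits_{x:\,x\to y}w(x)\Bigr\rfloor .
\]
Put $W_k=\sum_xw(x)$ and $\Phi_k=\sum_xw(x)|L(x)|$, summing over level $k$. A tile has seven children, so $W_k\le N_k+W_{k+1}/2$, where $W_{K+1}=0$. By Theorem~\ref{thm:size}, $W_k=O(n/2^k)$ and $\sum_kW_k\le2g$.

Fix $k>9$, and give weight $w(x)$ to each entry in the list of $x$. By~\eqref{eq:inherit}, the entries weigh at most $14\Phi_{k-1}$ before the first round. In a round, call an entry \emph{inner} if both its neighbours in the list exist and are within distance $\tau$. A list has $O(\ell/\tau)=O(1)$ other entries, so those weigh $O(W_k)$ in total.

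An inner entry separates two short phrases $u$ and $v$, which we identify by Lemma~\ref{lem:trie}. If $u=v$, the cut is deleted whatever the colours are. Otherwise we draw an arc $u\to v$ with the weight of the entry. Colour the vertices one at a time, making at least half of the weight of the arcs between the current vertex and the earlier ones bichromatic. After swapping the colours if necessary, at least a quarter of the arc weight goes from $0$ to $1$. All other short strings get colour $0$. The round then deletes at least a quarter of the weight of the inner entries.

To update a list, remove the deleted inner entries, increase $\rho$ by $\tau$, and trim the list to $[\rho\dd2\ell-\rho]$. This is correct, because a non-inner entry in the trimmed range borders a phrase that is not short, and so remains a cut. After $16$ rounds,
\[
\Phi_k\le(3/4)^{16}\cdot14\,\Phi_{k-1}+O(W_k)\le\Phi_{k-1}/4+O(W_k).
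\]
Since $\Phi_9=O(W_9)$, we get $\Phi_k=O(n/2^k)$ and $\sum_k\Phi_k=O(g)$. The same bounds follow for $M_k$, as $M_9=O(N_9)$ and $M_k\le14\Phi_{k-1}$. Level $k$ takes $O((N_k+M_k)\ell)=O(n)$ time and $O(N_k+M_k+k)$ words.
\end{proof}

\section{Substring Search}
\label{sec:search}

Let $t$ be a pattern of length $m\in[1\dd n]$. Its \emph{level} is the least $k\ge9$ with $m\le\ell/2$. Thus $k\le K$ and $\ell=O(m)$. We first find the occurrences of $t$ in the tiles of this level, and then the occurrences in $S$.

\textbf{Runs.} On level $k$, a \emph{run} of a string is a fragment of length at least $3\tau$, with shortest period $\pi\le\tau$, that cannot be extended in either direction with period $\pi$. By the periodicity lemma, a fragment of length at least $2\tau$ inside a run has the same shortest period as the run, so it lies in no other run. Every run contains a fragment with range $[i\tau\dd(i+2)\tau)$ for an integer $i$. Hence a tile, or the pattern, has $O(1)$ runs. We find them, with their periods and phases, in $O(\ell)$ time by applying Lemma~\ref{lem:period} to these fragments and extending the periodic ones.

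\textbf{Indexing structures.} Each tile $x$ stores its runs and $L(x)$. We \emph{mark} in $x$ all offsets of $L^-(x)$. For each run $\str(x)[a\dd e)$ with period $\pi$ and phase $\phi$, we also mark
\[
a,\qquad e,\qquad a+\phi,\qquad a+\phi+\pi .
\]
A mark splits $\str(x)$ into a prefix and a suffix. On each level we apply Lemma~\ref{lem:trie} to the reversed prefixes and, separately, to the suffixes. This turns each mark into a point with two coordinates, and we put the points into a range reporting structure. Level $k$ has $O(N_k+M_k)$ marks, so all levels together take $O(g)$ words.

To \emph{split $t$ at $q$} means to search the two tries for the reversal of $t[0\dd q)$ and for $t[q\dd m)$, in $O(\ell)$ time, and to query the resulting rectangle. The points in it correspond exactly to the pairs $(x,j)$ such that $t$ occurs in $x$ at offset $j$ and $j+q$ is marked in $x$.

\begin{lemma}[search in tiles]\label{lem:search}
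In $O(m+\log^\epsilon n)$ time one can find an occurrence of $t$ in a tile of its level, or learn that there is none. All such occurrences can be listed in $O(\log^\epsilon n)$ additional time each.
\end{lemma}
\begin{proof}
On level $9$ all offsets are marked, and we split at $0$. For $k>9$, compute the runs of $t$. There are three cases.

\emph{(a) The pattern has a run other than the whole $t$.} This run has an end $q$ with $0<q<m$, where its period breaks. In every occurrence of $t$ in a tile, the same place is an end of a run of the tile. So splitting at $q$ finds all occurrences.

\emph{(b) The whole $t$ is a run, with period $\pi$.} Split at the phase $q$ of $t$. An occurrence at offset $j$ in a tile lies in a unique run $[a\dd e)$ of the tile, which has the same period and root as $t$. Call the occurrence \emph{leading} if $j<a+\pi$. In that case the root occurs at $j+q\in[a\dd a+2\pi)$, so $j+q$ is marked. The split therefore finds all leading occurrences, and we discard any others that it returns. From each leading $j$ we output $j,j+\pi,j+2\pi,\ldots$ as long as $t$ fits in the run. This lists every occurrence once, since a non-leading occurrence can be shifted by $\pi$ to the left within its run.

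\emph{(c) The pattern has no runs.} Its prefix $t'$ of length $\ell/4=128\tau$ has level $k-1$. Recursively find one occurrence of $t'$, say at offset $i$ in a tile $y$. If there is none, then $t$ occurs in no level-$k$ tile, for otherwise $t'$ would occur in a child.

The copy of $t[16\tau\dd112\tau)$ in this occurrence is not contained in one phrase of $C_{k-1}$. Otherwise, by Lemma~\ref{lem:cuts}, it would have a fragment of length $48\tau$ with period at most $\tau$, and $t$ would have a run. So a scan of $L(y)$ finds an entry $i+q$ with $q\in[16\tau\dd112\tau]$. The set $C_{k-1}$ has radius $16\tau$, and the context of this cut lies inside $t'$. Hence, whenever $t$ occurs at offset $j$ in a level-$k$ tile $x$, we have $j+q\in L^-(x)$. Splitting at $q$ finds all occurrences.

Each level of the recursion takes $O(\ell+\log^{\epsilon/2}n)$ time up to the first occurrence, and $\ell$ halves from one level to the next. The total is $O(m+\log m\cdot\log^{\epsilon/2}n)$. Finally, $\log m\cdot\log^{\epsilon/2}n\le\log^2m+\log^\epsilon n$.
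\end{proof}

\textbf{Block tree.} A \emph{block} of level $k$ is an interval $[p\dd p+\ell/2)$, where $p$ is a position of that level divisible by $\ell/2$. Let $\nm_k(p)=(x,o)$.
\begin{itemize}
\item If $p<\sbeg(x)+\ell$, the block is \emph{new} and \emph{belongs} to $x$. By~\eqref{eq:name}, at most two blocks belong to $x$, and $[p\dd p+\ell)$ is contained in $[\sbeg(x)\dd\sbeg(x)+2\ell)$.
\item Otherwise the block is \emph{old}, and its \emph{source} is $[a\dd a+\ell/2)$ with $a=\sbeg(x)+o$. By~\eqref{eq:name}, $a<p$ and $S[a\dd a+\ell)=S[p\dd p+\ell)$.
\end{itemize}
Start with the only block of level $K$, which is new and covers $[0\dd n)$. Repeatedly divide each new block of a level above $9$ into its halves, which are blocks of the level below. The resulting tree has $O(g)$ nodes, and from now on we consider only its blocks. Each tile records the blocks that belong to it. Each old block contributes its source $[a\dd e)$, as the point $(a,e)$, to one more range reporting structure.

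\textbf{Primary and secondary occurrences.} Let $k$ again be the level of $t$. The top block is partitioned into the new blocks of level $k$ and the old blocks of levels at least $k$. An occurrence of $t$ in $S$ is \emph{primary} if it starts in a block of the first kind, and \emph{secondary} otherwise.

As $m\le\ell/2$, a primary occurrence lies inside the tile to which its block belongs. So we list the pairs $(x,j)$ by Lemma~\ref{lem:search}, and report $\sbeg(x)+j$ if it lies in a block that belongs to $x$. This gives each primary occurrence once.

Consider an old block of level at least $k$. Again as $m\le\ell/2$, the occurrences that start in it are exactly the shifted copies of those that start in its source. So, for each reported position $j$, we find all sources of length at least $\ell/2$ that contain $j$, report the shifted positions, and process them in the same way. Every secondary occurrence arises from exactly one occurrence to its left. By induction on the position, it is reported exactly once.

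Source lengths are powers of two, so a source has length at least $\ell/2$ iff it is longer than $h=\ell/4$. Hence the required sources $[a\dd e)$ are exactly the points of the two disjoint rectangles
\[
\{a\le j-h,\ e>j\}\qquad\text{and}\qquad\{j-h<a\le j,\ e>j+h\}.
\]

\textbf{Time.} A position of $S$ lies in at most two ranges $[\sbeg(x)\dd\sbeg(x)+2\ell)$ of one level. So Lemma~\ref{lem:search} lists at most $2\occ$ pairs. Each reported occurrence causes two more range queries. The search takes $O(m+(\occ+1)\log^\epsilon n)$ time.

\section{Construction}
\label{sec:construction}

All levels run together as a pipeline. Level $9$ keeps the last $1024$ letters. Each higher level processes a position as soon as the seven names for its key exist. When $s$ ends, we know $K$, and we feed letters $\$$ until level $K$ has processed position $0$. In total $O(n)$ letters are fed, and each level processes exactly the positions prescribed in Section~\ref{sec:tiles}. A level cannot afford to store $\ell$ keys or names, and we show that $O(N_k)$ words suffice.

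\textbf{Finding the oldest tile.} A dictionary maps tiles to ranks. We keep the usual queue for sliding-window minima. It holds pairs (rank, position), both strictly increasing from front to back, so its length is at most $N_k$.

At step $p$, remove the front pair if its position has left the window, and look up $\key_k(p)$. If the key is absent and the queue is empty, create a tile and compute its value $\pi$ by Lemma~\ref{lem:period}. If the key is now a tile of rank $r$, remove from the back all pairs of rank at least $r$, and append $(r,p)$. The front pair gives $x$ and $q$ for rule~2. No tile in the window is missed: if a key becomes a tile after we have passed it, this happens at a later position with the same key, and that position enters the queue.

\textbf{Remembering names.} Level $k+1$ needs the last $3\ell+1$ names of level $k$. A \emph{stretch} is a maximal interval of positions whose names use the same tile $x$. By~\eqref{eq:mod}, the offset grows by one modulo $\pi(x)$ at each step of a stretch, so a stretch takes $O(1)$ words. We keep the recent names as a linked list of stretches. Seven pointers moving along the list supply each key of level $k+1$ in $O(1)$ amortized time.

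\begin{lemma}\label{lem:stretch}
Any $\ell$ consecutive positions of level $k$ meet at most $2N_k$ stretches.
\end{lemma}
\begin{proof}
Let $r(q)$ be the rank of $\key_k(q)$ in the final set of tiles, or $\infty$ if this key never becomes a tile. As in Lemma~\ref{lem:names}, the rank chosen at $p$ is the minimum of $r$ over the window. For $p\in[p_0\dd p_0+\ell)$, it is the smaller of
\[
\min\{r(q):q\ge0,\ p-\ell<q\le p_0\}\qquad\text{and}\qquad\min\{r(q):p_0\le q\le p\}.
\]
As $p$ grows, the first quantity never decreases and the second never increases. So the chosen rank weakly rises and then weakly falls, and each of its values occupies at most two intervals.
\end{proof}

Thus level $k$ takes $O(N_k)$ words. It spends $O(1)$ amortized time per position and $O(\ell)$ time per tile, which is $O(n)$ in total. The $O(\log n)$ words for the heads are shared by all levels. Whenever a new block of a level above $9$ starts at $p$, we also save the first two entries of $\key_k(p)$ in the tile to which the block belongs. They are the names of its halves. The whole pass takes $O(n\log n)$ time and $O(g)$ words.

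\textbf{After the pass.} The input is no longer needed. The saved names give the block tree in $O(g)$ time, and Lemma~\ref{lem:sparse} gives the lists. The runs and the tries of level $k$ take $O((N_k+M_k)\ell)=O(n)$ time. The range reporting structures take $O(g\log n)$ time, and $g=O(n)$ by Theorem~\ref{thm:size}. All of this fits in $O(g)$ words.

\textbf{Dictionaries.} There are $O(g)$ insertions altogether, and the keys do not depend on the random bits. So insertions cost $O(g)$ expected time. For a high-probability bound we use restarts. Let $b$ be a power of two. While the size of a dictionary is in $(b/2\dd b]$, we allow it twice the bound on the expected time of $b$ insertions. Whenever it exceeds this allowance, we rebuild it from the list of its keys, with fresh random bits and a fresh allowance. By Markov's inequality, each attempt lasts through this range of sizes with probability at least $1/2$. Hence w.h.p.\ every range of every dictionary needs $O(\log n)$ attempts, and all insertions take $O(g\log n)=O(n\log n)$ time.

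Nothing else is randomized. As in~\cite{Kosolobov}, one may therefore substitute deterministic dictionaries and obtain a deterministic construction, slowed only by the cost of their operations.

Since $\alpha=\Omega(1)$, we have proved the following.

\begin{theorem}\label{thm:main}
Fix a constant $\epsilon>0$. Let $s$ be a string of length $n$ over $[0\dd\sigma)$, where $2\le\sigma\le n^{O(1)}$, let $\delta$ be its string complexity, and let $\alpha=\log_\sigma n$. There is an algorithm that reads $s$ once from left to right and builds an index that reports all $\occ$ occurrences of any length-$m$ pattern in $O(m+(\occ+1)\log^\epsilon n)$ worst-case time. The algorithm and the index always occupy $O(\delta\log\frac{n}{\delta\alpha})\subseteq O(\delta\log\frac n\delta)$ words, where the hidden constant includes a factor $\frac1\epsilon$. The algorithm runs in $O(n\log n)$ time, both in expectation and w.h.p.
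\end{theorem}

\end{document}
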